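\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[super,numbers,compress]{natbib}
\usepackage{amsmath,amssymb,amsthm,appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\newcommand\Pow{\mathrm{Pow}}
\newcommand\Id{\mathrm{Id}}

\title{An Ensemble Test as Powerful as Every Candidate Analysis of a Stepped Wedge Cluster Randomized Trial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Permutation tests control the Type I Error of a stepped wedge cluster randomized trial whatever the time trends. Their power, however, depends on a statistic that must be chosen before those trends are known. We show that this choice can be avoided in large trials. Given any $M$ exact tests for a trial with $I$ clusters, we construct one exact test whose power is asymptotically at least that of the best of them, provided $\log M=o(\sqrt I)$. The guarantee holds at all local effect sizes at once, so there is no multiplicity penalty even when the candidates' power curves cross. Nothing is assumed about the candidates except validity. Each cluster may have its own unknown time trend and its own smooth outcome distribution, and the number of periods is unrestricted. The test is computed by a convex program and uses no sample splitting. We also prove that the condition on $M$ is necessary. When $\log M/\sqrt I\to\infty$, there are families of settings in which some candidate always has oracle power, while every exact test is no better than chance in at least one of them. As consequences, one exact test attains the power of a correctly specified linear mixed effects model while matching synthetic control, crossover and other analyses when that model fails, and one exact test is asymptotically as powerful as every computable exact procedure.

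\medskip\noindent
\textbf{Keywords:} Stepped wedge, cluster randomized trials, permutation tests, ensemble methods, power envelope

\section{Background}

In a stepped wedge cluster randomized trial (SW-CRT), clusters adopt an intervention at randomly assigned times and are observed throughout the rollout. The usual analysis is a mixed effects model with period effects shared by all clusters.\cite{HH,Hooper} It is efficient when the model holds, but its error rates can be wrong when clusters follow different trends.\cite{Th17} Permutation tests restore the Type I Error for any statistic.\cite{WD,Ji} They leave open which statistic to use.

Kennedy-Shaffer, De Gruttola and Lipsitch showed how much that choice matters.\cite{KDL} They compared mixed effects and within-period\cite{Th18} statistics with new synthetic control and crossover statistics. In their simulations, the mixed effects models were best when trends were shared. When trends differed, an average of the synthetic control and crossover estimators was among the best. They asked whether some ensemble could be made powerful across settings.

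Later work has found efficient choices within particular families. Roth and Sant'Anna derive the best member of a class of linear estimators and show that a plug-in version attains its variance.\cite{RS} Kennedy-Shaffer weights two-by-two comparisons optimally under a working covariance.\cite{KS} Xia et al.\ give an estimator that is robust to its working mean and covariance, and efficient when both are correct.\cite{Xia} Closest to our aim, Lyu and Wang combine several working correlation structures and prove that adding one never increases the asymptotic variance.\cite{LW} Each of these results uses the algebraic form of the estimators being combined. Classical adaptive methods instead estimate a density common to all units,\cite{Bickel} which is not available when each cluster has its own distribution and is observed once. Statistics may also be learned from the data without losing exactness,\cite{Ros,GLT,ZZ} but we know of no guarantee that such a test matches arbitrary competitors.

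A general answer faces three obstacles. A candidate analysis need not have a variance formula or a linear approximation. Its power cannot be estimated on held-out clusters, since these have different trends and form a different design. And the candidates' power curves may cross, so that no single candidate is the right one to select.

In Section \ref{Methods}, we propose an ensemble that overcomes all three. In Section \ref{Results}, we show that its power curve asymptotically lies above those of all candidates, and we determine how many candidates can be combined in this way. In Section \ref{Discussion}, we discuss the scope of these results. Formal statements and proofs are in Appendices \ref{app1} and \ref{app2}.

\section{Methods}\label{Methods}

\subsection{Setting and notation}

There are $I$ clusters and $J$ periods. Let $Y_i\in\mathbb R^J$ hold the cluster-period means of cluster $i$, and let $Y$ be the matrix with these rows. The design lists treatment sequences $x_1,\dots,x_I\in\{0,1\}^J$, with repeats allowed and with mean $\bar x$. Cluster $i$ receives $x_{\pi(i)}$, where $\pi$ is a uniformly random permutation. We write $E_\sigma$ for the average over all permutations $\sigma$.

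A test is a measurable function $\phi(y,\sigma)\in[0,1]$ giving the probability of rejection. It is \emph{exact} at level $\alpha\in(0,1)$ if
\[
E_\sigma\,\phi(y,\sigma)\le\alpha\qquad\text{for every }y.
\]
An exact test has Type I Error at most $\alpha$ under the sharp null hypothesis of no effect, whatever the outcomes.

To study power, fix a planning value $\beta_0\ne0$ for the effect and put $d_k=\beta_0(x_k-\bar x)$, so that $\sum_kd_k=0$. Only the sign and order of magnitude of $\beta_0$ will matter. When the true effect is $\beta=t\beta_0$, we suppose that
\begin{equation}\label{model}
Y_i=U_i+t\,d_{\pi(i)},
\end{equation}
where the $U_i$ are independent of each other and of $\pi$, with unknown densities $f_i$. Here $U_i$ is the outcome under control plus $\beta\bar x$. The densities need not be related to one another. We write $\Pow_t(\phi)=E\,\phi(Y,\pi)$.

Let $\partial_d$ denote the derivative in direction $d$, and let $h_i=\sqrt{f_i}$. The \emph{score array} is the $I\times I$ array
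\[
G_{ik}(y)=-2\,\partial_{d_k}h_i(y_i)/h_i(y_i)=-\partial_{d_k}\log f_i(y_i).
\]
Our one regularity condition is that each $h_i$ is positive, has square-integrable weak derivatives up to order two, and satisfies, for a constant $\Lambda$ and all $k$,
\begin{equation}\label{R}
\int(\partial^2_{d_k}h_i)^2\le\Lambda^2/I^2,\qquad E\,G_{ik}(U)^4\le\Lambda^2/I^2.
\end{equation}
This says that the planned effect is local and that no cluster or sequence carries more than $O(1/I)$ information about it. Translating $f_i$ does not affect it, so cluster-specific time trends are unrestricted.

For $f_i=N(\mu_i,\Sigma_i)$ and $q=d_k^T\Sigma_i^{-1}d_k$, the left sides of (\ref{R}) are $3q^2/16$ and $3q^2$. The condition therefore holds if $q\le\Lambda/(2I)$. In particular, it holds for every $J$ if the eigenvalues of the $\Sigma_i$ are bounded below and $\beta_0^2=O(1/(IJ))$.

For $I\times I$ arrays, define
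\[
\langle a,b\rangle=\frac1I\sum_{i,k}a_{ik}b_{ik},\quad \|a\|^2=\langle a,a\rangle,\quad \|a\|_\infty=\max_{i,k}|a_{ik}|,\quad a(\sigma)=\sum_ia_{i,\sigma(i)}.
\]
An array is \emph{centered} if all its row sums and column sums are zero.

\subsection{Existing methods for comparison}

The investigator lists exact level-$\alpha$ tests $\phi_1,\dots,\phi_M$, with $M\ge2$. These may include the permutation version of every method mentioned above, with many choices of weights and tuning parameters. Our benchmark is $\max_m\Pow_t(\phi_m)$, the power of the candidate that is best for the true densities and the true effect.

The standard way to combine tests is to use the smallest $p$-value, calibrated by the Bonferroni inequality or by permutation.\cite{WY} This does not attain the benchmark. Suppose that one of ten normal test statistics gives 80\% power at one-sided level 0.025 and the other nine are independent noise. The combined test then has power of about 50\%, however large the trial.

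\subsection{Ensemble method}

Set
\begin{equation}\label{tuning}
\rho=\left(\frac{\log M}{\sqrt I}\right)^{1/6},\qquad s=\frac{\rho}{\sqrt I},\qquad \tau=\rho^2,\qquad \delta=I^{-1/4}.
\end{equation}
Let $\sigma^{il}$ be $\sigma$ with the sequences of clusters $i$ and $l$ swapped, and write $\Delta_{il}F(\sigma)=F(\sigma^{il})-F(\sigma)$. The procedure has five steps.

\begin{enumerate}
\item Draw an $I\times I$ array $\epsilon$ of independent standard normal variables. Set
\[
\tilde Y_i=Y_i+\sqrt s\sum_k\epsilon_{ik}d_k,\qquad \hat G=\epsilon/\sqrt s.
\]
\item Smooth each candidate. Let $F_m(\sigma)$ be the expectation of $\phi_m(\tilde Y,\sigma')$, where $\sigma'$ is obtained from $\sigma$ by a Poisson$(I\tau/2)$ number of swaps. The two indices of each swap are independent and uniform.
\item Define the \emph{sensitivity seminorm} of candidate $m$ on arrays $c$ by
\begin{equation}\label{semi}
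|c|_m^2=E_\sigma\Big[\Big(\frac1I\sum_{i,l}\Delta_{il}F_m(\sigma)\,c_{i,\sigma(l)}\Big)^2\Big].
\end{equation}
\item Let $b$ minimize $\|c\|$ over centered arrays $c$ subject to
\begin{equation}\label{program}
\|c\|_\infty\le\delta\qquad\text{and}\qquad|c-\hat G|_m\le\rho\quad(m=1,\dots,M).
\end{equation}
If there is no such array, or if the minimum is at most $\rho$, set $b=0$.
\item Use $b(\pi)=\sum_ib_{i,\pi(i)}$ as the test statistic.
\end{enumerate}

\subsubsection{Inferential procedure}

The one-sided ensemble $\psi$ rejects when $b(\pi)$ is large relative to the permutation distribution of $b(\sigma)$. The two-sided ensemble $\psi^{(2)}$ uses $|b(\pi)|$. Ties are broken at random so that the size is exactly $\alpha$. Steps 1--4 never use $\pi$, so $b$ is computed only once. Exact confidence sets for a constant effect follow by subtracting each hypothesized effect from the treated cluster-periods and inverting the test.

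\subsubsection{Computation}

Step 4 is a second-order cone program in $I^2$ variables. Each coefficient of the quadratic form (\ref{semi}) is the mean of a bounded variable that requires four evaluations of $\phi_m$. Polynomially many evaluations therefore give the coefficients to any inverse-polynomial accuracy. Such simulation does not affect exactness. Our power results are stated for the coefficients as defined.

\subsubsection{Properties of the test}

Three facts explain the construction. First, the perturbation in Step 1 is too small to be detected, yet given $\tilde Y$ the array $\hat G$ behaves like the true score array plus independent noise (Lemma \ref{look}). Second, the conditional power of any test depends on the score array essentially only through the seminorm (\ref{semi}) (Lemma \ref{cont}). That seminorm has bounded trace for fixed $\tau$, so the noise in $\hat G$ is small in it. Third, the minimum-norm solution $b$ has two properties. No candidate can tell it apart from the true score, so no candidate can do better than a normal test with noncentrality $t\|b\|$. And the true score has a component of length at least $\|b\|$ along $b$, so the ensemble achieves that noncentrality.

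Several ingredients come from other fields. Added noise has been used to estimate prediction error\cite{Br,OLT} and score functions.\cite{Vin} De, Mossel and Neeman used gradients of a smoothed function on Gaussian space to find the few directions on which it depends,\cite{DMN} and (\ref{semi}) is an analogue for permutations. The program (\ref{program}) resembles the Dantzig selector.\cite{CT}

\section{Results}\label{Results}

\subsection{Power of the ensemble}

Our main result is that, for any fixed $\Lambda$ and $B$,
\begin{equation}\label{main}
\Pow_t(\psi)\ \ge\ \max_{m\le M}\Pow_t(\phi_m)-o(1)\qquad\text{as }\ \frac{\log M}{\sqrt I}\to0.
\end{equation}
The error is uniform over the number of periods, the design, the candidates, all densities satisfying (\ref{R}), and all $0\le t\le B$. The test uses none of $\Lambda$, $B$, $t$ or the $f_i$. The two-sided ensemble likewise matches each candidate's power averaged over the two signs of the effect. See Theorem \ref{T1} in Appendix \ref{app1}.

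Since $M$ may grow, the list can eventually include every member of a countable collection of procedures. There is thus one exact procedure that no computable exact procedure beats by a fixed margin in arbitrarily large trials. See Corollary \ref{C1}.

\subsection{Mixed effects models and binary outcomes}

Suppose that a normal mixed effects model holds, with a covariance common to all clusters. If the list contains generalized least squares statistics for a fine enough grid of working covariances, the ensemble attains the power of the Neyman--Pearson test that knows every parameter. See Corollary \ref{C2}. The same list can contain synthetic control and crossover tests, and (\ref{main}) continues to apply to them when the model is false.

Inequality (\ref{main}) also holds for binary outcomes on the risk difference, risk ratio and odds ratio scales. The cluster-period risks can be arbitrary away from 0 and 1, provided the cluster-period sizes are large relative to $IJ$. See Corollary \ref{C3}.

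\subsection{Number of analyses that can be combined}

The condition $\log M=o(\sqrt I)$ cannot be weakened, for this or any other method. In the standard design with independent normal errors and arbitrary trends, the worst-case loss of the best possible ensemble tends to zero \emph{if and only if} $\log M=o(\sqrt I)$. Beyond this threshold, all of the power can be lost. See Theorem \ref{T2}. The proof adapts random coding arguments from information theory.\cite{PPV,HV,Cuff}

\section{Discussion}\label{Discussion}

These results answer the ensemble question of Kennedy-Shaffer et al.\cite{KDL} for the local power of tests in large trials. An investigator who cannot decide among valid analyses can list them all, and to first order loses nothing by doing so. This does not conflict with the fact that no test has good power against all directions of departure.\cite{Jan} Model (\ref{model}) fixes how the intervention acts, and the adaptation is to everything else.

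The proof of Theorem \ref{T1} uses the sequences only through (\ref{R}) and $\sum_kd_k=0$. It therefore covers known lags or gradual onsets of the effect, as well as parallel-arm and crossover trials.

There are limitations. Exactness holds for every $I$, but the power guarantee is asymptotic, and the tuning (\ref{tuning}) was chosen for the proof. We have not run simulations and make no claim about power with as few as seven clusters. The test is randomized, so its seed should be fixed in the protocol. The null hypothesis is sharp and the alternative is a common effect. Our results therefore do not replace methods for estimating averages of heterogeneous effects.\cite{RS,Xia,LW} Finally, the candidates in Theorem \ref{T2} are artificial, and larger lists may be harmless when they have special structure. Finite-sample tuning, and the exact order of the loss below the threshold, are natural subjects for further work.

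\appendix
\appendixpage
\numberwithin{equation}{section}

\section{Proofs of theorems}\label{app1}

Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Define
\[
P_1(x)=\Phi(x-z_\alpha),\qquad P_2(x)=\Phi(x-z_{\alpha/2})+\Phi(-x-z_{\alpha/2}),\qquad L_a(\sigma)=e^{a(\sigma)-\|a\|^2/2}.
\]
Let $A$ be the array obtained from the score array $G$ by setting to zero the entries with $|G_{ik}|>\delta/4$ and then projecting orthogonally onto the centered arrays. Thus $\|A\|_\infty\le\delta$. Let $\Omega_0$ be the event $\{\|A\|^2\le\Lambda+1\}$. Constants $C$ may change from line to line and do not depend on $I$, $J$, $M$, the design or the candidates. The four lemmas used below are proved in Appendix \ref{app2}.

\begin{theorem}\label{T1}
The tests $\psi$ and $\psi^{(2)}$ are exact. For every $\alpha$, $\Lambda$, $B$ and $\eta>0$ there is $\kappa>0$ with the following property. If $M\ge2$ and $\log M\le\kappa\sqrt I$, then for every $J$, every design, all exact level-$\alpha$ tests $\phi_1,\dots,\phi_M$ and all densities satisfying (\ref{R}),
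\begin{align*}
\Pow_t(\psi)&\ge\max_m\Pow_t(\phi_m)-\eta&&(0\le t\le B),\\
\Pow_t(\psi^{(2)})&\ge\max_m\tfrac12\{\Pow_t(\phi_m)+\Pow_{-t}(\phi_m)\}-\eta&&(|t|\le B).
\end{align*}
\end{theorem}

\begin{proof}
Given $Y$ and $\epsilon$, the array $b$ is fixed and both tests have permutation average $\alpha$. Hence they are exact.

For the power, it suffices to take any sequence of instances with $\rho\to0$ and show that the inequalities hold up to $o(1)$. Since $M\ge2$, we have $I\to\infty$ and $\delta=I^{-1/4}\le C\rho^3$.

\emph{Step 1: reduction to conditional power.} Define a law $Q_t$ for $(\tilde Y,\epsilon,\pi)$ as follows. The pair $(\tilde Y,\pi)$ has the law of $(Y,\pi)$ in (\ref{model}). Given this pair, the $\epsilon_{ik}$ are independent $N(\sqrt s\,G_{ik}(\tilde Y),1)$. By Lemma \ref{look}, the actual law of $(\tilde Y,\epsilon,\pi)$ is within $C\rho$ of $Q_t$ in total variation.

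From now on, $G$ and $A$ are evaluated at $\tilde Y$. Under $Q_0$, the permutation $\pi$ is independent of $(\tilde Y,\epsilon)$, and
\[
\frac{dQ_t}{dQ_0}=\prod_i\frac{f_i(\tilde Y_i-td_{\pi(i)})}{f_i(\tilde Y_i)}.
\]
By Lemma \ref{lan}, this ratio is within $o(1)$ of $1_{\Omega_0}L_{tA}(\pi)$ in $L^1(Q_0)$. Let $\Omega\subset\Omega_0$ be any event determined by $(\tilde Y,\epsilon)$ with $Q_0(\Omega)\to1$. Using the moment bound of Lemma \ref{clt}(a), we obtain, uniformly in $m$,
\begin{equation}\label{red}
\begin{aligned}
\Pow_t(\psi)&=E_{Q_0}\big[1_\Omega\,E_\sigma(\psi L_{tA})\big]+o(1),\\
\Pow_t(\phi_m)&=E_{Q_0}\big[1_\Omega\,E_\sigma(\phi_m L_{tA})\big]+o(1).
\end{aligned}
\end{equation}
Here $\phi_m$ stands for $\phi_m(\tilde Y,\cdot)$, and $\psi$ for the permutation test based on $b$. The same formula holds for $\psi^{(2)}$.

\emph{Step 2: $A$ is feasible with high probability.} Under $Q_0$, we have $\hat G=G+Z/\sqrt s$, where $Z$ is a standard normal array independent of $\tilde Y$. The seminorms depend only on $\tilde Y$. Given $\tilde Y$, the variable $W_m=|Z/\sqrt s|_m^2$ is a nonnegative combination of independent $\chi^2_1$ variables. By Lemma \ref{cont}(a), its mean is
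\[
\frac1{sI^2}\,E_\sigma\sum_{i,l}(\Delta_{il}F_m)^2\le\frac1{\tau sI}=\frac{\rho^3}{\log M}.
\]
By convexity, $E\exp\{W_m\log M/(4\rho^3)\}\le E\exp(\chi_1^2/4)=\sqrt2$. Therefore
\[
Q_0\big(\max_m|\hat G-G|_m>\rho/2\big)\le\sqrt2\,M^{1-1/(16\rho)}\to0.
\]
Lemma \ref{cont}(a) also gives $|A-G|_m\le\|A-G\|/\rho$ for all $m$. By Lemma \ref{lan} and Markov's inequality,
\[
Q_0\big(\|A-G\|>\rho^2/2\big)\le CI^{-1/2}\rho^{-4}\le C\rho^2\to0.
\]
So the event $\Omega$ that $\Omega_0$ holds and $A$ satisfies (\ref{program}) has probability tending to one.

\emph{Step 3: comparison on $\Omega$.} Let $b^*$ be the minimizer in (\ref{program}), before any replacement by zero. It is the point of least norm in a closed convex set that contains $A$. Hence
\begin{equation}\label{proj}
\langle A,b^*\rangle\ge\|b^*\|^2,\qquad\|b^*\|\le\|A\|\le\sqrt{\Lambda+1},\qquad\max_m|A-b^*|_m\le2\rho.
\end{equation}
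Let $0\le t\le B$. By Lemma \ref{cont}(b), the last inequality in (\ref{proj}) gives $|E_\sigma\phi_m(L_{tA}-L_{tb^*})|\le C\rho$. Since $\phi_m$ is exact, Lemma \ref{clt}(b) then gives
\begin{equation}\label{upper}
E_\sigma(\phi_mL_{tA})\le P_1(t\|b^*\|)+o(1)\qquad\text{for all }m.
\end{equation}
If $\|b^*\|>\rho$, then $b=b^*$ and $\|b\|_\infty/\|b\|\le\delta/\rho\to0$. By Lemma \ref{clt}(c) and the first inequality in (\ref{proj}),
\begin{equation}\label{lower}
E_\sigma(\psi L_{tA})=P_1\big(t\langle A,b^*\rangle/\|b^*\|\big)+o(1)\ge P_1(t\|b^*\|)-o(1).
\end{equation}
If $\|b^*\|\le\rho$, then $\psi\equiv\alpha$, and both $E_\sigma(\psi L_{tA})$ and $P_1(t\|b^*\|)$ equal $\alpha+o(1)$. All errors are uniform on $\Omega$. Inserting (\ref{upper}) and (\ref{lower}) in (\ref{red}) proves the first inequality.

For the second, replace $L_{tA}$ in (\ref{upper}) by $(L_{tA}+L_{-tA})/2$, replace $\psi$ by $\psi^{(2)}$, and replace $P_1$ by $P_2$. The argument is unchanged, because $P_2(x)$ is an increasing function of $|x|$.
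\end{proof}

\begin{remark}
The bound is uniform in the densities. It therefore also holds if the assumptions are met only conditionally on a latent variable independent of $\pi$. This allows arbitrary non-normal random trends, which may be dependent across clusters, added to smooth errors.
\end{remark}

\begin{corollary}\label{C1}
Let $\phi_1,\phi_2,\dots$ be exact level-$\alpha$ procedures, each defined for every design. Let $\psi$ be the ensemble of the first $I$ of them. Then for all fixed $m$, $\Lambda$ and $B$,
\[
\liminf_{I\to\infty}\ \inf\,\{\Pow_t(\psi)-\Pow_t(\phi_m)\}\ge0,
\]
where the infimum is over $J$, designs, densities satisfying (\ref{R}), and $0\le t\le B$. The list may be taken to contain every computable exact procedure.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T1} with $M=I$. There are only countably many computer programs.
\end{proof}

\begin{corollary}\label{C2}
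Let $f_i=N(\theta,\Sigma)$ for all $i$, with $d_k^T\Sigma^{-1}d_k\le\Lambda/(2I)$, and put $v=\sum_kd_k^T\Sigma^{-1}d_k$. Suppose that $\log M=o(\sqrt I)$. Suppose also that one candidate is the size-$\alpha$ permutation test that rejects for large $\sum_iY_i^T\tilde\Sigma^{-1}d_{\pi(i)}$, where $\tilde\Sigma$ is nonrandom and $\Sigma^{1/2}\tilde\Sigma^{-1}\Sigma^{1/2}-\Id\to0$ in operator norm. Then, uniformly in $0\le t\le B$, this candidate and $\psi$ both have power $P_1(t\sqrt v)+o(1)$. No level-$\alpha$ test has power above $P_1(t\sqrt v)$, even if $\theta$, $\Sigma$ and $t$ are known.
\end{corollary}

\begin{proof}
The last statement is the Neyman--Pearson lemma. By Theorem \ref{T1}, it remains to treat the candidate. Pass to a subsequence on which $t$ and $v$ converge. If $v\to0$, the null and alternative laws merge in total variation and the claim is immediate. So let the limit of $v$ be positive.

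Since $\sum_kd_k=0$, the statistic equals $c(\pi)$ with $c_{ik}=(Y_i-\theta)^T\tilde\Sigma^{-1}d_k$. When $t=0$, we have $E\|c-G\|^2=o(v)$. By Lemma \ref{lan}, $\|c-A\|\to0$ and $\|A\|^2-v\to0$ in probability. The array $c-A$ has zero row sums, so $E_\sigma\{c(\sigma)-A(\sigma)\}^2\le2\|c-A\|^2\to0$. Thus the permutation tests based on $c$ and $A$ agree with probability tending to one. Lemmas \ref{clt}(c) and \ref{lan} give the power $P_1(t\sqrt v)+o(1)$.
\end{proof}

\begin{remark}
Suppose that $\Sigma$ is proportional to $\Id+\sum_{l\le p}\gamma_lH_l$, where the $H_l$ are known positive semidefinite matrices of norm at most one and $0\le\gamma_l\le I^C$. A grid of mesh $1/(pI)$ for the $\gamma_l$ contains a suitable $\tilde\Sigma$, up to an irrelevant scale factor. So Corollary \ref{C2} allows any $p=o(\sqrt I/\log I)$ unknown variance components.
\end{remark}

\begin{corollary}\label{C3}
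Let $g$ be the identity, log or logit link. Given $\pi$, let the event counts $O_{ij}$ be independent Binomial$(N_{ij},p_{ij})$, with $g(p_{ij})=\mu_{ij}+t\beta_0x_{\pi(i),j}$, where $|\beta_0|=(NIJ)^{-1/2}$ and $0\le t\le B$. For a fixed $c>0$, suppose that $N\le N_{ij}\le N/c$ and that all risks lie in $[c,1-c]$ under both conditions. Apply the ensemble to $Y_{ij}=g\{(O_{ij}+\xi_{ij})/N_{ij}\}$, where the $\xi_{ij}$ are independent and uniform on $(-\frac12,\frac12)$, and $Y_{ij}=0$ if the argument of $g$ is outside $(0,1)$. If $N/(IJ)\to\infty$ and $\log M=o(\sqrt I)$, then (\ref{main}) holds for any exact tests based on the counts.
\end{corollary}

\begin{proof}
Outside an event of probability at most $2IJe^{-N/C}\to0$, the counts can be recovered from $Y$ by rounding. So we may regard the candidates as exact tests based on $Y$.

Fix $\pi$ and let $p^0_{ij}=g^{-1}(\mu_{ij})$, so that $|p_{ij}-p^0_{ij}|\le CN^{-1/2}$. Compare $Y_{ij}$ with a normal variable having mean $g(p_{ij})$ and variance $g'(p^0_{ij})^2p^0_{ij}(1-p^0_{ij})/N_{ij}$, and let $z$ be the standardized coordinate. Stirling's formula and a Taylor expansion of $g$ show that the log ratio of the two densities is $O\{(1+|z|^3)/\sqrt N\}$ for $|z|\le N^{1/7}$. Both laws put mass $O(1/N)$ outside this range. Their squared Hellinger distance is therefore $O(1/N)$, and the sum over all cells is $O(IJ/N)\to0$.

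The approximating normal model has the form (\ref{model}), with $d_k^T\Sigma_i^{-1}d_k\le C\beta_0^2JN=C/I$. Theorem \ref{T1} applies to it, and all powers change by $o(1)$.
\end{proof}

For the converse, consider the standard design in which $I/S$ clusters cross over at each of $S=J-1\ge2$ steps. Let $t=1$ and $f_i=N(\mu_i,\Id)$, where the matrix of trends $\mu$ is arbitrary. Choose $\beta_0$ so that $\sum_k|d_k|^2=\lambda$, a fixed positive number. Write $\Pow^\mu$ for power, and define
\[
R(M)=\sup_{\phi_1,\dots,\phi_M}\ \inf_{\phi}\ \sup_\mu\ \Big\{\max_m\Pow^\mu(\phi_m)-\Pow^\mu(\phi)\Big\},
\]
where all tests are exact at level $\alpha$.

\begin{theorem}\label{T2}
Let $I\to\infty$, with $J$ depending on $I$ in any way.
\begin{enumerate}
\item[(a)] If $\log M/\sqrt I\to\infty$, there are exact tests $\phi_1,\dots,\phi_M$ and a finite set $\mathcal M$ of trend matrices such that
\[
\min_{\mu\in\mathcal M}\max_m\Pow^\mu(\phi_m)\to P_1(\sqrt\lambda),\qquad\sup_{\phi\text{ exact}}\ \min_{\mu\in\mathcal M}\Pow^\mu(\phi)\le\alpha+o(1).
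\]
\item[(b)] There is $c=c(\alpha,\lambda)>0$ such that $R(M)\ge c\min(1,\log M/\sqrt I)$ for all large $I$ and all $M\ge2$.
\item[(c)] For $M\ge2$, we have $R(M)\to0$ if and only if $\log M=o(\sqrt I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the design is nearly low-dimensional.} Direct calculation gives $|x_k-\bar x|^2\le S-1$ and $\sum_k|x_k-\bar x|^2=I(S^2-1)/(6S)\ge IS/8$. Hence $|d_k|^2\le6\lambda/I$, and (\ref{R}) holds with $\Lambda=12\lambda$.

For an integer $r\ge1$, let $V$ be the span of $\bar x$ and the sequences that cross over at steps $\lceil lS/r\rceil$, $l=1,\dots,r$. Every $x_k$ differs from one of these sequences in fewer than $S/r$ periods. Thus
\begin{equation}\label{approx}
\sum_k\mathrm{dist}(d_k,V)^2\le\beta_0^2IS/r\le8\lambda/r.
\end{equation}
Let $\mathcal V$ be the space of $I\times J$ matrices with rows in $V$. Its dimension is $n\le(r+1)I$. Put $u=\frac14\log M$. Under the hypothesis of (a), we can let $r\to\infty$ so slowly that $n/u^2\to0$.

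\emph{Step 2: random trends.} Let $\nu$ be the normal law on $\mathcal V$ with mean zero and covariance $r\,\Id$. Let $p_\mu$ be the $N(\mu,\Id)$ density on $I\times J$ matrices, and let $q=\int p_\mu\,d\nu(\mu)$. With $\Pi$ the projection onto $\mathcal V$,
\[
\iota(\mu,y):=\log\frac{p_\mu(y)}{q(y)}=\ell+\frac{|\Pi y|^2}{2(1+r)}-\frac{|\Pi(y-\mu)|^2}2,\qquad\ell=\frac n2\log(1+r).
\]
When $\mu\sim\nu$ and $y\sim p_\mu$, each quadratic term is half a $\chi^2_n$ variable. So $\iota$ has mean $\ell$ and variance at most $2n$, and $P(|\iota-\ell|\ge u)\le2n/u^2$.

Draw $M$ groups of $\lceil e^{\ell-2u}\rceil$ matrices, all independently from $\nu$. The total number drawn is at least $e^{\ell+2u}$. The draw has two properties.

First, a trend can be identified within its group. Let $\hat\mu_m(y)$ be the first member $\mu'$ of group $m$ with $\iota(\mu',y)>\ell-u$, or zero if there is none. A matrix $\mu'\sim\nu$ independent of $y$ passes this threshold with probability at most $e^{u-\ell}$, by Markov's inequality. Hence, if $\mu$ is in group $m$ and $y\sim p_\mu$, the probability that $\hat\mu_m(y)\ne\mu$, averaged over the draw, is at most $2n/u^2+e^{-u}\to0$.

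Second, the mixture $\hat q$ of $p_\mu$ over all the drawn matrices is close to $q$. Split $p_\mu$ according to whether $\iota>\ell+u$. Bound the first part by its mass and the second by its pointwise variance, which is at most $e^{\ell+u}q^2$. This gives
\[
E\int|\hat q-q|\le4n/u^2+\big(e^{\ell+u}/e^{\ell+2u}\big)^{1/2}\to0.
\]
Fix a draw for which both the average identification error and $\int|\hat q-q|$ tend to zero. By Markov's inequality, a fraction $1-o(1)$ of the drawn matrices have identification error uniformly $o(1)$. Let $\mathcal M$ consist of these.

\emph{Step 3: some candidate has oracle power.} Let $\phi_m$ be the size-$\alpha$ permutation test that rejects for large $\sum_i\{Y-\hat\mu_m(Y)\}_i^Td_{\pi(i)}$. Take $\mu\in\mathcal M$ in group $m$. The likelihood ratio of $t=1$ to $t=0$ has second moment $e^\lambda$ under $t=0$. By Cauchy--Schwarz, $\hat\mu_m(Y)=\mu$ with probability $1-o(1)$ under $t=1$ as well. On that event, $\phi_m$ is the candidate of Corollary \ref{C2} applied to $Y-\mu$. Its power thus tends to the Neyman--Pearson bound $P_1(\sqrt\lambda)$.

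\emph{Step 4: no single test has power.} The power of an exact test $\phi$, averaged over the drawn matrices, is its power when $U\sim\hat q$. This is within $o(1)$ of its power when $U\sim q$. The law $q$ is normal. By (\ref{approx}), the shift with rows $d_{\pi(i)}$ has squared Mahalanobis length at most $\lambda/(1+r)+8\lambda/r\to0$ for every $\pi$. So removing the shift changes the rejection probability by $o(1)$. Without the shift, that probability is at most $\alpha$. The average power over $\mathcal M$ is therefore at most $\alpha+o(1)$, uniformly in $\phi$. This proves (a).

\emph{Step 5: parts (b) and (c).} Put $D=P_1(\sqrt\lambda)-\alpha>0$. By (a), there is $C_0$ such that $R(M)\ge D/2$ whenever $I$ is large and $\log M\ge C_0\sqrt I$. Next, $R(M_1M_2)\le R(M_1)+R(M_2)$. Indeed, we may split $M_1M_2$ tests into $M_2$ groups, replace each group by a nearly optimal exact ensemble, and then combine these $M_2$ exact tests. With $K=\lceil C_0\sqrt I/\log M\rceil$, it follows that $D/2\le R(M^K)\le K\,R(M)$. This proves (b). Part (c) follows from (b) and Theorem \ref{T1}.
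\end{proof}

\section{Permutation sums and the score array}\label{app2}

We use two published results for a centered array $a$ and a uniform permutation $\sigma$. Hoeffding showed that $a(\sigma)$ has mean zero and variance $I\|a\|^2/(I-1)$, and that $a(\sigma)/\|a\|$ converges in law to $N(0,1)$ if $\|a\|_\infty/\|a\|\to0$.\cite{Hoef} By centering, $c(\sigma)$ has variance at most $\sum_{i,k}c_{ik}^2/(I-1)$ for any array $c$. Bercu, Delyon and Rio showed that, for an absolute constant $C$ and all $x>0$,\cite{BDR}
\begin{equation}\label{bern}
P(|a(\sigma)|\ge x)\le4\exp\Big\{-\frac{x^2}{C(\|a\|^2+\|a\|_\infty x)}\Big\}.
\end{equation}
Let $\mathcal A(B,\delta)$ be the convex set of centered arrays with $\|a\|\le B$ and $\|a\|_\infty\le\delta$. In Lemmas \ref{clt} and \ref{cont}, $B$, $\delta$ and $\tau$ are free parameters.

\begin{lemma}\label{clt}
(a) There is an absolute $\delta_0\in(0,\frac14]$ such that $E_\sigma L_a^4\le C(B)$ on $\mathcal A(B,\delta_0)$.

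Now fix $B$ and let $I\to\infty$ and $\delta\to0$. The following hold uniformly in $a\in\mathcal A(B,\delta)$.

(b) $E_\sigma L_a\to1$. For every $[0,1]$-valued $\phi$ with $E_\sigma\phi\le\alpha$,
\[
E_\sigma(\phi L_a)\le P_1(\|a\|)+o(1),\qquad\tfrac12E_\sigma\{\phi(L_a+L_{-a})\}\le P_2(\|a\|)+o(1).
\]

(c) Let $b\neq0$ be centered with $\|b\|_\infty/\|b\|\to0$. The one- and two-sided size-$\alpha$ permutation tests based on $b$ satisfy
\[
E_\sigma(\psi L_a)=P_1(\langle a,b\rangle/\|b\|)+o(1),\qquad E_\sigma(\psi^{(2)}L_a)=P_2(\langle a,b\rangle/\|b\|)+o(1).
\]
\end{lemma}

\begin{proof}
Part (a) follows by integrating (\ref{bern}). For the rest, it suffices to consider subsequences along which $\|a\|$ and $\langle a,b\rangle/\|b\|$ converge. Apply Hoeffding's theorem to each linear combination of $a$ and $b/\|b\|$, or Chebyshev's inequality if its norm tends to zero. This shows that $(a(\sigma),b(\sigma)/\|b\|)$ is asymptotically normal, with covariance equal to the limiting Gram matrix. By (a), $L_a$ is uniformly integrable. This gives $E_\sigma L_a\to1$ and (c).

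For (b), let $L$ be $L_a$ or $(L_a+L_{-a})/2$. For every $x\ge0$, we have $E_\sigma(\phi L)\le x\alpha+E_\sigma(L-x)_+$. The right side converges to its value in the normal limit. Taking $x$ to be the Neyman--Pearson threshold in that limit gives $P_1$ or $P_2$, respectively.
\end{proof}

\begin{lemma}\label{look}
Assume (\ref{R}) and $|t|\le B$. The total variation distance between the law of $(\tilde Y,\epsilon,\pi)$ and $Q_t$ is at most $C(\Lambda,B)(s\sqrt I+I^{-1/2})$.
\end{lemma}

\begin{proof}
Condition on $\pi$. Clusters are then independent under both laws. Fix a cluster $i$ with $\pi(i)=k$ and drop the index $i$. Put
\[
d=td_k,\quad w=\sqrt s\sum_l\epsilon_ld_l,\quad u=\sqrt s\sum_l\epsilon_lG_l(y),\quad\gamma=s\sum_lG_l(y)^2,\quad r=e^{u/2-\gamma/4}.
\]
Take as reference measure Lebesgue measure in $y$ times the standard normal law in $\epsilon$. The square roots of the actual density and of the $Q_t$ density are then $h(y-d-w)$ and $h(y-d)\,r$.

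Write $h(\cdot-x)=h-\partial_xh+T_x$. By Plancherel's theorem, $\|T_x\|_2\le\frac12\|\partial_x^2h\|_2$. Since $-\partial_wh=hu/2$, the difference of the two square roots is
\begin{equation}\label{four}
T_{d+w}-T_d\,r+(r-1)\,\partial_dh-(r-1-u/2)\,h.
\end{equation}
We bound the squared $L^2$ norm of each term.

Let $\chi$ be the spectral measure of $h$, so that $\|\partial_x^2h\|_2^2=\int(x^T\zeta)^4d\chi(\zeta)$. We have $E_\epsilon(w^T\zeta)^4=3s^2\{\sum_l(d_l^T\zeta)^2\}^2\le3s^2I\sum_l(d_l^T\zeta)^4$. By (\ref{R}), $E_\epsilon\|\partial_w^2h\|_2^2\le3s^2\Lambda^2$ and $\|\partial_d^2h\|_2^2\le B^4\Lambda^2/I^2$. Since $E_\epsilon r^2=1$, the first two terms of (\ref{four}) contribute at most $C(s^2+I^{-2})$.

Given $y$, the variable $u$ is $N(0,\gamma)$. Therefore
\begin{align*}
E_\epsilon(r-1)^2&=2-2e^{-\gamma/8}\le\gamma/4,\\
E_\epsilon(r-1-u/2)^2&=2+\gamma/4-(2+\gamma/2)e^{-\gamma/8}\le\gamma^2/16.
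\end{align*}
By (\ref{R}), $\int\gamma^2f\le s^2\Lambda^2$. Also $\partial_dh=-tG_kh/2$. So the third term contributes at most $(B^2/16)\int G_k^2\gamma f\le Cs/I$, and the fourth at most $Cs^2$.

The squared Hellinger distance for one cluster is thus at most $C(s+1/I)^2$. Squared Hellinger distance is subadditive over independent clusters, and total variation is bounded by the $L^2$ distance between root densities.
\end{proof}

\begin{lemma}\label{lan}
Assume (\ref{R}) and let $\delta=I^{-1/4}$. Let the $Y_i\sim f_i$ be independent of each other and of $\pi$, and evaluate $G$ and $A$ at $Y$. Put $v=E\|G\|^2$ and $\mathcal L_t=\prod_if_i(Y_i-td_{\pi(i)})/f_i(Y_i)$. Then $v\le\Lambda$ and, as $I\to\infty$, uniformly over densities and $|t|\le B$,
\[
E\|A-G\|^2\le CI^{-1/2},\qquad\|A\|^2=v+o_p(1),\qquad E\,|\mathcal L_t-1_{\Omega_0}L_{tA}(\pi)|\to0.
\]
\end{lemma}

\begin{proof}
The rows of $G$ are independent, have mean zero, and sum to zero. Also $q_{ik}:=EG_{ik}^2\le\Lambda/I$, so $v\le\Lambda$.

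Truncation changes $G$ by an array whose expected squared norm is at most $I^{-1}\sum_{i,k}16\,EG_{ik}^4/\delta^2\le CI^{-1/2}$. Centering $G$ only subtracts its column means, an array whose expected squared norm is at most $\Lambda/I$. Since projection is a contraction, the first claim follows. By independence of the rows, $\mathrm{Var}\,\|G\|^2\le\Lambda^2/I$. This gives the second claim, and hence $P(\Omega_0)\to1$.

For the third, condition on $\pi$ and write
\[
h_i(Y_i-td_{\pi(i)})/h_i(Y_i)=1+\xi_i,\qquad\xi_i=tG_{i,\pi(i)}/2+\omega_i.
\]
The Taylor bound in the proof of Lemma \ref{look} gives $E\omega_i^2\le C/I^2$. Since $E(1+\xi_i)^2=1$, we have $2E\omega_i=2E\xi_i=-E\xi_i^2$. Put $v_\pi=\sum_iq_{i,\pi(i)}$. By (\ref{R}) and Chebyshev's inequality,
\[
\max_i|\xi_i|=o_p(1),\qquad\sum_i\xi_i^2=\frac{t^2v_\pi}4+o_p(1),\qquad2\sum_i\omega_i=-\frac{t^2v_\pi}4+o_p(1).
\]
Expanding $2\sum_i\log(1+\xi_i)$ yields $\log\mathcal L_t=tG(\pi)-t^2v_\pi/2+o_p(1)$.

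Over $\pi$, the sum $v_\pi$ has mean $v$ and variance $O(1/I)$. The array $G-A$ has zero row sums, so $E\{G(\pi)-A(\pi)\}^2\le2E\|G-A\|^2\to0$. Hence $\mathcal L_t-L\to0$ in probability, where $L=1_{\Omega_0}L_{tA}(\pi)$. By Lemma \ref{clt}, $L$ is uniformly integrable and $EL\to1$. Finally, $\mathcal L_t\ge0$ and $E\mathcal L_t=1$, so
\[
E|\mathcal L_t-L|=2E(L-\mathcal L_t)_++1-EL\to0.\qedhere
\]
\end{proof}

The last lemma applies to a completely arbitrary function of the assignment. Its proof uses an integration by parts in the style of Stein's exchangeable pairs.\cite{Stein}

\begin{lemma}\label{cont}
Let $\phi$ be any $[0,1]$-valued function of $\sigma$, and let $0<\tau\le1$. Let $F$ be its smoothing as in Step 2 of the method, and let $|\cdot|_\phi$ be the corresponding seminorm (\ref{semi}). Write $\mathcal E(H)=I^{-1}\sum_{i,l}E_\sigma(\Delta_{il}H)^2$.

(a) $\mathcal E(F)\le1/\tau$, and $|c|_\phi\le\|c\|/\sqrt\tau$ for every array $c$.

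(b) If $I\ge3$, $\delta\le\delta_0$ and $a,b\in\mathcal A(B,\delta)$, then
\[
|E_\sigma\phi(L_a-L_b)|\le C(B)\big(|a-b|_\phi+\sqrt\tau+\delta/\sqrt\tau+I^{-1/4}\big).
\]
\end{lemma}

\begin{proof}
We write $E$ for $E_\sigma$. The operator $\mathcal D=-(2I)^{-1}\sum_{i,l}\Delta_{il}$ is self-adjoint, with $E(H\,\mathcal DH)=\mathcal E(H)/4\ge0$, and $F=e^{-\tau\mathcal D}\phi$. By the spectral theorem, $\mathcal E(F)\le4\sup_{x\ge0}xe^{-2\tau x}\le1/\tau$. Cauchy--Schwarz gives $|c|_\phi^2\le\mathcal E(F)\|c\|^2$. This proves (a).

\emph{Replacing $\phi$ by $F$.} Let $c\in\mathcal A(B,\delta)$ and $L=L_c$. We have
\begin{equation}\label{swap}
\Delta_{il}c=c_{i,\sigma(l)}+c_{l,\sigma(i)}-c_{i,\sigma(i)}-c_{l,\sigma(l)},\qquad\Delta_{il}L=L\,(e^{\Delta_{il}c}-1).
\end{equation}
Since $|\Delta_{il}c|\le4\delta\le1$,
\begin{equation}\label{lin}
|\Delta_{il}L|\le2L|\Delta_{il}c|,\qquad|\Delta_{il}L-L\,\Delta_{il}c|\le4\delta L|\Delta_{il}c|.
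\end{equation}
Put $V=I^{-1}\sum_{i,l}(\Delta_{il}c)^2$, so that $V\le8\|c\|^2+8\sum_ic_{i,\sigma(i)}^2$. The last sum has mean $\|c\|^2$ and variance at most $2\delta^2B^2$. Thus $EV^2\le C$. By Lemma \ref{clt}(a), $\mathcal E(L)\le4E(L^2V)\le C$. Using $(1-e^{-x})^2\le x$ and self-adjointness,
\begin{equation}\label{smooth}
|E(\phi-F)L|=|E\,\phi\,(L-e^{-\tau\mathcal D}L)|\le\{\tau\,\mathcal E(L)/4\}^{1/2}\le C\sqrt\tau.
\end{equation}

\emph{Integration by parts.} Let $w=a-b$, and let $c$ be any point on the segment from $b$ to $a$. The derivative of $E(FL_c)$ along this segment is
\begin{equation}\label{deriv}
E\big[FL\,\{w(\sigma)-\langle c,w\rangle\}\big].
\end{equation}
Since $\sigma^{il}$ is uniform, $E[H(\sigma)w_{i,\sigma(i)}]=E[H(\sigma^{il})w_{i,\sigma(l)}]$ for every function $H$ and all $i,l$. Sum over $i$, average over $l$, and use that the rows of $w$ sum to zero. This gives
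\[
E[H\,w(\sigma)]=\frac1I\sum_{i,l}E[\Delta_{il}H\cdot w_{i,\sigma(l)}].
\]
Apply this identity to $H=FL$, with $\Delta(FL)=L\,\Delta F+\Delta F\,\Delta L+F\,\Delta L$. We treat the three terms in turn.

The first contributes at most $(EL^2)^{1/2}|w|_\phi\le C|w|_\phi$ in absolute value.

For the second, $|\Delta_{il}L|\le8\delta L$. By Cauchy--Schwarz, it contributes at most $8\delta\,(EL^2)^{1/2}\mathcal E(F)^{1/2}\|w\|\le C\delta/\sqrt\tau$.

In the third, (\ref{lin}) allows us to replace $\Delta_{il}L$ by $L\,\Delta_{il}c$ at a cost of at most $4\delta\|w\|E(L\sqrt V)\le C\delta$. Now insert (\ref{swap}). Its last two terms drop out because $w$ is centered, leaving
\[
\frac1I\sum_{i,l}\Delta_{il}c\cdot w_{i,\sigma(l)}=\langle c,w\rangle+W,\qquad W=\frac1I\sum_{i,l}c_{l,\sigma(i)}\,w_{i,\sigma(l)}.
\]
The term $\langle c,w\rangle$ cancels the one in (\ref{deriv}). It remains to bound $E(FLW)$.

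Given $\sigma(i)=k$, the inner sum $\sum_lc_{lk}w_{i,\sigma(l)}$ has mean $c_{ik}w_{ik}\,I/(I-1)$. Its variance is at most $(\sum_lc_{lk}^2)(\sum_lw_{il}^2)/(I-2)$. Averaging over $i$ and $k$ and applying Cauchy--Schwarz,
\[
E|W|\le\|c\|\,\|w\|\,\big\{2/I+(I-2)^{-1/2}\big\}.
\]
Also $|W|\le\|c\|\,\|w\|$ for every $\sigma$. Hence $EW^2\le CI^{-1/2}$, and $|E(FLW)|\le CI^{-1/4}$.

We have shown that (\ref{deriv}) is at most $C(|w|_\phi+\delta/\sqrt\tau+I^{-1/4})$ in absolute value. Integrating along the segment and applying (\ref{smooth}) at both ends proves (b).
\end{proof}

\end{document}
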